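Claude

*Autonomous unpublished manuscript*

UDC 517.984

# Angular extensions and variational principles for Hermitian forms without block structure

## § 1. Introduction

**1.** Our data are a Hilbert space $\mathfrak H$, a Hermitian form $\mathfrak t$ on a linear manifold $\mathfrak F\subseteq\mathfrak H$, and a linear manifold $\mathfrak N\subseteq\mathfrak F$ on which $\mathfrak t$ is bounded above. Neither density nor closability is assumed. We write $\mathfrak t_\lambda[x,y]:=\mathfrak t[x,y]-\lambda\langle x,y\rangle$ and introduce the *levels*
$$
\lambda_n(\mathfrak N):=\inf_{\substack{\mathfrak N\subseteq\mathfrak M\subseteq\mathfrak F\\ \dim\mathfrak M/\mathfrak N=n}}\ \sup_{y\in\mathfrak M\setminus\{0\}}\frac{\mathfrak t[y]}{\|y\|^2},\qquad n=0,1,2,\dots,\tag{1}
$$
abbreviated to $\lambda_n$. Here $\sup\varnothing=-\infty$ and $\inf\varnothing=+\infty$. In the model case, $\mathfrak t$ is the form of a densely defined symmetric matrix
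$$
T^\circ=\begin{pmatrix}T^\circ_{11}&T^\circ_{12}\\ T^\circ_{21}&T^\circ_{22}\end{pmatrix},\qquad \mathfrak F=\operatorname{dom}T_{11}^\circ\oplus\operatorname{dom}T_{22}^\circ\subseteq\mathfrak H_1\oplus\mathfrak H_2,\qquad\mathfrak N=\operatorname{dom}T_{22}^\circ .\tag{2}
$$

Two results on the matrix (2) are closest to ours. Vladimirov [1], generalizing [2], assumes that $T_{11}^\circ$ is bounded below. He constructs a self-adjoint *angular extension* and determines its eigenvalues to the right of a point $\zeta>\lambda_0$ at which the Schur complement has finite negative index. Dolbeault, Esteban and Séré [6, Theorem 1], continuing [3]–[5], assume instead that $\lambda_n>\lambda_0$ for some $n$. They construct an extension whose eigenvalues in the first gap of the essential spectrum above $\lambda_0$ are the levels (1).

Neither hypothesis implies the other. Both results require an operator, together with an orthogonal decomposition that splits its domain. It is left open in [6, § 1] whether the method of that paper can be adapted, without further assumptions, to the quadratic form setting of Morozov and Müller [7], where closability causes difficulties.

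We remove these requirements, and also the finiteness of the index. For a self-adjoint operator, let $N(\Delta)$ be the rank of the spectral projection of a set $\Delta$, and put
$$
\mu_k(\zeta):=\inf\{\lambda>\zeta:\ N(\zeta,\lambda)\geqslant k\},\qquad k\geqslant1 .
$$
Thus $\mu_k(\zeta)$ is the $k$-th eigenvalue between $\zeta$ and $\inf(\sigma_{\rm ess}\cap(\zeta,+\infty))$, or that infimum if there is no such eigenvalue. Our main results are the following.

1°. Under a condition (C), which follows from either of the two hypotheses above, the pair $(\mathfrak t,\mathfrak N)$ determines a canonical self-adjoint linear relation $T^\bullet$ [§ 3.2.1]. The extensions of [1] and [6] are special cases.

2°. For **every** pair $(\mathfrak t,\mathfrak N)$, either all levels equal $\lambda_0$, or (C) holds and the spectrum of $T^\bullet$ satisfies
$$
\lambda_{\nu+k}=\mu_k(\lambda_0)\quad(k\geqslant1),\qquad \nu:=\max\{n:\lambda_n=\lambda_0\}\tag{3}
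$$
[§ 4.2.2]. In particular, the question from [6] has an affirmative answer.

3°. Let (C) hold and let $\mathfrak H$ be separable. Then, even if all levels equal $\lambda_0$, every $\zeta>\lambda_0$ in the resolvent set of $T^\bullet$ satisfies
$$
\mu_k(\zeta)=\max\{\lambda_k(\mathfrak M):\ \mathfrak N\subseteq\mathfrak M\subseteq\mathfrak F,\ \lambda_0(\mathfrak M)\leqslant\zeta\}\tag{4}
$$
[§ 4.3.3]. This reaches all gaps of the essential spectrum above $\lambda_0$, using only vectors of the original domain. A variant covers the whole real axis [§ 4.3.4].

**2.** We work with riggings as in [1], but allow the "embedding" to have a kernel, as Arendt and ter Elst [8] do for sectorial forms. A *triple* $\{\mathfrak D,I,T\}$ consists of a Hilbert space $\mathfrak D$, a bounded operator $I\colon\mathfrak D\to\mathfrak H$ and a bounded self-adjoint operator $T$ in $\mathfrak D$. It defines the pencil and the linear relation
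$$
T^\natural(z):=T-zI^*I,\qquad T^\bullet:=\{(Ix,f):\ x\in\mathfrak D,\ f\in\mathfrak H,\ Tx=I^*f\}.
$$
The triple is *regular* if $T^\natural(z)$ is invertible for some $z\in\mathbb C$. Invertibility always means bounded invertibility.

A self-adjoint relation is the orthogonal sum of a self-adjoint operator in a closed subspace $\mathfrak H_0$, called its operator part, and of $\{0\}\times\mathfrak H_0^\perp$. Its resolvent vanishes on $\mathfrak H_0^\perp$. Its resolvent set $\varrho$ and the quantities $N$, $\mu_k$ are those of the operator part.

By $\operatorname{ind}$ we denote the negative index of a form or operator, that is, the supremum of the dimensions of subspaces on which it is negative definite. All dimensions take values in $\{0,1,\dots,\infty\}$.

**3.** The facts about triples that we need are collected in § 2. The relation $T^\bullet$ is constructed in § 3, and the variational principles are proved in § 4. In § 5 we treat an operator whose domain does not split, compute the shift $\nu$ for the usual form of a self-adjoint operator, and show that this shift can be nonzero for decompositions arbitrarily close to the spectral one.

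## § 2. Representation theorems

**1.** This section is preparatory, and its methods are known. For injective $I$ with dense range, statements like the next one go back to McIntosh [9]; see also [1, § 2].

**1.1.** *For a regular triple, the relation $T^\bullet$ is self-adjoint. The operator $T^\natural(z)$ is invertible exactly when $z\in\varrho(T^\bullet)$, and then*
$$
R(z):=(T^\bullet-z)^{-1}=I[T^\natural(z)]^{-1}I^* .
$$
*For real $\lambda$ one has $\dim\ker T^\natural(\lambda)=N\{\lambda\}$.*

Proof. A pair $(u,g)$ belongs to $T^\bullet-z$ if and only if $u=Ix$ and $T^\natural(z)x=I^*g$ for some $x$. This gives the resolvent formula wherever $T^\natural(z)$ is invertible. If $z_0$ is such a point, so is $\bar z_0$, and $R(z_0)^*=R(\bar z_0)$. Hence $T^\bullet$ is self-adjoint.

Next,
$$
T^\natural(z)=T^\natural(z_0)\bigl(1-(z-z_0)[T^\natural(z_0)]^{-1}I^*I\bigr).
$$
Operators $1-XY$ and $1-YX$ are invertible simultaneously. So $T^\natural(z)$ is invertible if and only if $1-(z-z_0)R(z_0)$ is, which by the spectral theorem means $z\in\varrho(T^\bullet)$.

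Finally, $I$ maps $\ker T^\natural(\lambda)$ onto the eigenspace of $T^\bullet$. It is injective there, since $Ix=0$ and $T^\natural(\lambda)x=0$ imply $T^\natural(z_0)x=0$. $\square$

**2.** Take a triple, not necessarily regular, and an orthogonal decomposition $\mathfrak D=\mathfrak D_1\oplus\mathfrak D_2$. Put $I_2:=I|_{\mathfrak D_2}$ and suppose that the compressed triple $\{\mathfrak D_2,I_2,T_{22}\}$ is regular. Let $R_2$ and $N_2$ be the resolvent and the counting function of $T_{22}^\bullet$. For $z\in\varrho(T_{22}^\bullet)$ and $x\in\mathfrak D_1$ set
$$
G(z)x:=x-[T_{22}^\natural(z)]^{-1}T_{21}^\natural(z)x,\qquad J(z):=IG(z),\qquad S(z):=T^\natural(z)G(z).
$$
The operator $S(z)$ acts in $\mathfrak D_1$ and is the Schur complement of $T^\natural(z)$. By the Frobenius–Schur factorization, $S(z)$ and $T^\natural(z)$ are invertible simultaneously and have kernels of equal dimension.

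**2.1.** *Let $a,z\in\varrho(T_{22}^\bullet)$, with $a$ real. Then*
$$
S(z)=S(a)-(z-a)\,J(a)^*\bigl[1-(z-a)R_2(a)\bigr]^{-1}J(a).\tag{5}
$$
*If $S(a)$ is invertible, then*
$$
R(a)=R_2(a)+J(a)S(a)^{-1}J(a)^*.\tag{6}
$$
*If $T_{22}^\natural(a)$ is uniformly negative and $x_1$ is the $\mathfrak D_1$-component of $x\in\mathfrak D$, then*
$$
\max_{y\in\mathfrak D_2}\langle T^\natural(a)(x+y),x+y\rangle=\langle S(a)x_1,x_1\rangle .\tag{7}
$$

Proof. Write $w=z-a$, $J=J(a)$ and $U(x_1+x_2):=G(a)x_1+x_2$. Then
$$
U^*T^\natural(z)U=\begin{pmatrix}S(a)-wJ^*J&-wJ^*I_2\\-wI_2^*J&T_{22}^\natural(z)\end{pmatrix}.\tag{8}
$$
At $z=a$ this matrix is diagonal, which yields (6) and (7). Since $U$ is lower triangular with unit diagonal, the matrix (8) has the same Schur complement as $T^\natural(z)$. Thus $S(z)=S(a)-wJ^*[1+wR_2(z)]J$. By the resolvent identity, $1+wR_2(z)$ is the inverse of $1-wR_2(a)$. $\square$

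**3.** A *majorant* on a linear manifold $\mathfrak G\subseteq\mathfrak F$ is an inner product norm in which the form $\mathfrak t$ and the inclusion $\mathfrak G\to\mathfrak H$ are bounded. It defines a triple: $\mathfrak D$ is the completion of $\mathfrak G$, the operator $I$ extends the inclusion, and $\langle Tx,y\rangle_{\mathfrak D}=\mathfrak t[x,y]$. We keep the letter $\mathfrak t$ for the extended form, and call the majorant *regular* if this triple is regular.

The equation $Tx=I^*f$ means that
$$
\mathfrak t[x,y]=\langle f,y\rangle\qquad\text{for all }y\in\mathfrak G .\tag{9}
$$
Equivalent majorants therefore define the same relation $T^\bullet$.

**3.1.** *A majorant that is dominated by a regular majorant is equivalent to it.*

Proof. Let $\|\cdot\|'\leqslant C\|\cdot\|_{\mathfrak D}$, and let $T^\natural(z)$ be invertible in $\mathfrak D$. For $x\in\mathfrak G$,
$$
\|x\|_{\mathfrak D}\leqslant C_1\sup_{y\in\mathfrak G\setminus\{0\}}\frac{|\mathfrak t_z[x,y]|}{\|y\|_{\mathfrak D}}\leqslant C_2\|x\|' .\qquad\square
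$$

## § 3. Angular extensions

**1.** Fix $\tau>\lambda_0$. Let $\mathfrak D_2$ be the completion of $\mathfrak N$ in the norm $(-\mathfrak t_\tau[y])^{1/2}$, and let $I_2\colon\mathfrak D_2\to\mathfrak H$ be the continuous extension of the inclusion. Different values of $\tau$ give equivalent norms.

Let $\mathfrak F_0$ consist of those $x\in\mathfrak F$ for which the functional $\mathfrak t[x,\cdot]$ on $\mathfrak N$ is bounded in this norm. By the Cauchy–Schwarz inequality, $\mathfrak F_0$ contains every manifold $\mathfrak M\supseteq\mathfrak N$ on which $\mathfrak t$ is bounded above. Hence replacing $\mathfrak F$ by $\mathfrak F_0$ changes neither the levels (1) nor the right-hand side of (4).

Define $P\colon\mathfrak F_0\to\mathfrak D_2$ and $J\colon\mathfrak F_0\to\mathfrak H$ by
$$
\mathfrak t_\tau[x,y]=-\langle Px,y\rangle_{\mathfrak D_2}\quad(y\in\mathfrak N),\qquad Jx:=x-I_2Px .
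$$
Completing the square gives, for $x\in\mathfrak F_0$,
$$
\mathfrak s[x]:=\sup_{y\in\mathfrak N}\mathfrak t_\tau[x+y]=\mathfrak t_\tau[x]+\|Px\|_{\mathfrak D_2}^2 .
$$
For $y\in\mathfrak N$ we have $Py=y$, $Jy=0$ and $\mathfrak s[y,\cdot]=0$. Our condition is the following.

**(C)** *For some $\tau>\lambda_0$ and $\varkappa\in\mathbb R$, the form $\mathfrak p[x]:=\mathfrak s[x]+\varkappa\|Jx\|^2$ has finite negative index on $\mathfrak F_0$.*

The idea of comparing the Schur form with $\|Jx\|^2$ comes from [3], [6]. Note that (C) allows $\mathfrak s$ itself to have infinite index.

**1.1.** *Condition (C) holds if $\lambda_n>\lambda_0$ for some $n$. It also holds for the matrix (2) if $T_{11}^\circ$ is bounded below.*

Proof. In the first case take $\tau\in(\lambda_0,\lambda_n)$ and $\varkappa=0$. Suppose that $\mathfrak s$ is negative definite on an $n$-dimensional subspace $\mathfrak V$. Then $\mathfrak V\cap\mathfrak N=\{0\}$ and $\mathfrak t_\tau\leqslant0$ on $\mathfrak V+\mathfrak N$. This gives $\lambda_n\leqslant\tau$, a contradiction.

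In the second case let $x_1$ be the $\mathfrak H_1$-component of $x$. Since $Jx-x_1\in\mathfrak H_2$, for large $\varkappa>0$ we have $\mathfrak s[x]\geqslant\mathfrak t_\tau[x_1]\geqslant-\varkappa\|x_1\|^2\geqslant-\varkappa\|Jx\|^2$. $\square$

**2.** Call a majorant on $\mathfrak F_0$ *adapted* if its restriction to $\mathfrak N$ is equivalent to the norm of $\mathfrak D_2$. This notion does not depend on $\tau$.

**2.1.** *Under condition (C) there is a regular adapted majorant on $\mathfrak F_0$. It is unique up to equivalence and is dominated by every adapted majorant.*

Proof. Let $m=\operatorname{ind}\mathfrak p$, and choose $e_1,\dots,e_m\in\mathfrak F_0$ with $\mathfrak p[e_j,e_l]=-\delta_{jl}$. The vector $x':=x+\sum_j\mathfrak p[x,e_j]e_j$ is $\mathfrak p$-orthogonal to all the $e_j$. Therefore
$$
0\leqslant\mathfrak p[x']=\mathfrak p[x]+\sum_j|\mathfrak p[x,e_j]|^2 ,
$$
and so $\mathfrak p[x]+2\sum_j|\mathfrak p[x,e_j]|^2\geqslant|\mathfrak p[x]|$. Put
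$$
\|x\|_{\mathfrak D}^2:=\mathfrak p[x]+2\sum_{j=1}^m|\mathfrak p[x,e_j]|^2+\|Jx\|^2+\|Px\|_{\mathfrak D_2}^2 .\tag{10}
$$
This is a majorant, because
$$
x=Jx+I_2Px,\qquad \mathfrak t_\tau[x]=\mathfrak p[x]-\varkappa\|Jx\|^2-\|Px\|^2_{\mathfrak D_2}.
$$
On $\mathfrak N$ it coincides with the norm of $\mathfrak D_2$.

For any adapted majorant $\|\cdot\|'$ we have
$$
\|Px\|_{\mathfrak D_2}=\sup\{|\mathfrak t_\tau[x,y]|:\ y\in\mathfrak N,\ \|y\|_{\mathfrak D_2}\leqslant1\}\leqslant C\|x\|'.\tag{11}
$$
Then $J$ and $\mathfrak p$ are also bounded in $\|\cdot\|'$, so this norm dominates (10). In view of § 2.3.1, it remains only to prove that (10) is regular.

Identify $\mathfrak D_2$ with the closure of $\mathfrak N$ in $\mathfrak D$, and let $\mathfrak D_1$ be its orthogonal complement. For $x\in\mathfrak F_0$ and $y\in\mathfrak N$,
$$
\langle x,y\rangle_{\mathfrak D}=\langle Px,y\rangle_{\mathfrak D_2}=-\mathfrak t_\tau[x,y].
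$$
Hence $P$ extends to the orthogonal projection onto $\mathfrak D_2$, and $J$ extends to $I(1-P)$. Moreover,
$$
T_{22}^\natural(\tau)=-1,\qquad T_{21}^\natural(\tau)=0,\qquad R_2(\tau)=-I_2I_2^* .
$$
The restriction of $J$ to $\mathfrak D_1$ is thus the operator $J(\tau)$ of § 2.2. We denote it again by $J$.

Let $Q$ be the bounded self-adjoint operator in $\mathfrak D_1$ that represents the extended form $\mathfrak p$. Put $g_j:=(1-P)e_j$ and $Kx:=2\sum_j\langle Qx,g_j\rangle Qg_j$. By (10) and the definition of $\mathfrak p$,
$$
Q+K+J^*J=1,\qquad S(\tau)=Q-\varkappa J^*J .\tag{12}
$$
Formula (5) gives $S(\tau+i)=Q-J^*WJ$, where
$$
W:=\varkappa+i(1+iI_2I_2^*)^{-1},\qquad \operatorname{Im}W=\bigl(1+(I_2I_2^*)^2\bigr)^{-1}\geqslant c>0 .
$$
The operator $X:=S(\tau+i)+K=1-J^*(1+W)J$ satisfies
$$
|\operatorname{Im}\langle Xx,x\rangle|\geqslant c\|Jx\|^2,\qquad \operatorname{Re}\langle Xx,x\rangle\geqslant\|x\|_{\mathfrak D}^2-C\|Jx\|^2 .
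$$
Thus $\|x\|_{\mathfrak D}^2\leqslant(1+C/c)|\langle Xx,x\rangle|$, and $X$ is invertible by the Lax–Milgram lemma. Since $K$ has finite rank, $S(\tau+i)$ is a Fredholm operator of index zero.

Suppose that $S(\tau+i)x=0$. The imaginary part of the quadratic form gives $Jx=0$. Then $Qx=0$, hence $Kx=0$, and $x=0$ by (12). So $S(\tau+i)$ is invertible, and with it $T^\natural(\tau+i)$. $\square$

The self-adjoint relation $T^\bullet$ defined by this majorant depends only on $\mathfrak t$ and $\mathfrak N$. Borrowing the term from [1], we call it the *angular extension* of the pair $(\mathfrak t,\mathfrak N)$.

**3.** The next two propositions identify $T^\bullet$ when an operator is given in advance. Condition (C) is assumed in both.

**3.1.** *Let $\mathfrak t$ be the form of a densely defined symmetric operator $T^\circ$ with domain $\mathfrak F$. Then $I$ is injective, and $T^\bullet$ is the restriction of $(T^\circ)^*$ to $I\mathfrak D\cap\operatorname{dom}(T^\circ)^*$. It is the only self-adjoint extension of $T^\circ$ whose domain lies in $I\mathfrak D$.*

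Proof. Here $\mathfrak F_0=\mathfrak F$, and by continuity $\mathfrak t[x,y]=\langle Ix,T^\circ y\rangle$ for $x\in\mathfrak D$, $y\in\mathfrak F$. Thus (9) says that $(T^\circ)^*Ix=f$. If $Ix=0$, then $Tx=0$, so $T^\natural(i)x=0$ and $x=0$. A self-adjoint extension with domain in $I\mathfrak D$ is contained in $T^\bullet$, and therefore equals it. $\square$

**3.2.** *Let a self-adjoint operator $A$ have a core $\mathfrak C\subseteq\mathfrak F$ such that $\mathfrak t[x,y]=\langle Ax,y\rangle$ for all $x\in\mathfrak C$ and $y\in\mathfrak F$. Then $T^\bullet=A$.*

Proof. Clearly $\mathfrak C\subseteq\mathfrak F_0$, and $A|_{\mathfrak C}\subseteq T^\bullet$ by (9). Taking the closure gives $A\subseteq T^\bullet$, and both are self-adjoint. $\square$

The norm constructed in [1, § 3.2] is a regular adapted majorant, so by 2.1 our extension agrees with that of [1]. In the setting of [6], the form $\mathfrak p$ is nonnegative for large $\varkappa$, and $I\mathfrak D$ is the sum of the two form domains in [6, Theorem 1]. By 3.1 the extensions agree in this case too.

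**4.** Two examples with $\mathfrak N=\{0\}$ explain the shape of these results. The operator $-i\,d/dx$ on $C_0^\infty(0,+\infty)$ has no self-adjoint extension, so condition (C) cannot simply be omitted.

Next, let $\mathfrak H=L_2[0,1]$, $\mathfrak F=C[0,1]$ and
$$
\mathfrak t[y]=2\operatorname{Re}\Bigl(\overline{y(0)}\int_0^1y\,dx\Bigr).
$$
This form is unbounded below and has negative index one. We have $\lambda_0=\lambda_1=-\infty$ and $\lambda_n=0$ for $n\geqslant2$. Condition (C) holds, but, in contrast with [6], the form $\mathfrak p$ is never nonnegative. The norm $(\|y\|^2+|y(0)|^2)^{1/2}$ is a regular majorant with completion $L_2[0,1]\oplus\mathbb C$. The relation $T^\bullet$ consists of the pairs $(y,f)$ with $\int_0^1y\,dx=0$ and $f$ constant. So non-injective $I$ and multivalued $T^\bullet$ occur even for densely defined forms.

## § 4. Variational principles

**1.** Everything below rests on an inertia formula. Its proof computes one index through two Schur complements, in the manner of Haynsworth [10]. Related formulas are familiar in extension theory [11].

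**1.1.** *In the setting of § 2.2, let both the triple and its compression be regular. Then for all real $a<b$ in $\varrho(T_{22}^\bullet)$,*
$$
\operatorname{ind}S(a)+N[a,b)=\operatorname{ind}S(b)+N_2[a,b),\tag{13}
$$
*where infinite values are allowed.*

Proof. Put $h=(b-a)^{-1}$, $J=J(a)$ and $Y=h-R_2(a)$. By the spectral theorem, $Y$ is invertible and $\operatorname{ind}Y=N_2[a,b)$. By (5), $S(a)=S(b)+J^*Y^{-1}J$, so $\operatorname{ind}S(a)\leqslant\operatorname{ind}S(b)+\operatorname{ind}Y$. This proves (13) when $\operatorname{ind}S(a)=\infty$.

Suppose next that $a\in\varrho(T^\bullet)$. By (5) and (6), the operator
$$
\begin{pmatrix}S(a)&J^*\\J&Y\end{pmatrix}
$$
in $\mathfrak D_1\oplus\mathfrak H$ is congruent both to $S(b)\oplus Y$ and to $S(a)\oplus(h-R(a))$. Since $\operatorname{ind}(h-R(a))=N[a,b)$, we obtain (13).

There remains the case of an arbitrary $a$ with $\operatorname{ind}S(a)<\infty$. Let $\mathfrak X$ be the negative spectral subspace of $S(a)$, and let $\mathfrak Y=\mathfrak D_1\ominus\mathfrak X$. The invertibility of $T^\natural(i)$ gives
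$$
\|x\|\leqslant\|G(a)x\|\leqslant C\bigl(\|S(a)x\|+\|Jx\|\bigr),\qquad x\in\mathfrak D_1 .
$$
On $\mathfrak Y$ we also have $\|S(a)x\|^2\leqslant\|S(a)\|\,\langle S(a)x,x\rangle$. For all $c<a$ close enough to $a$, formula (5) gives
$$
S(c)\geqslant S(a)+\tfrac12(a-c)J^*J .
$$
Hence $S(c)$ is uniformly positive on $\mathfrak Y$. By continuity it is negative definite on the finite-dimensional space $\mathfrak X$. Taking the Schur complement of the $\mathfrak Y$-block, we see that $S(c)$ is invertible and $\operatorname{ind}S(c)=\operatorname{ind}S(a)$.

For such $c$ we therefore have $[c,a)\subseteq\varrho(T^\bullet)\cap\varrho(T_{22}^\bullet)$. Formula (13) for the pair $c,b$, which is already proved, is the required equality. $\square$

**2.** From now on, uniform negativity always refers to the norm of $\mathfrak D$.

**2.1.** *Let $\mathfrak F$ carry a regular majorant, and let $\mathfrak t_\lambda$ be uniformly negative on a manifold $\mathfrak M\subseteq\mathfrak F$. Take for $\mathfrak D_2$ the closure of $\mathfrak M$, and put $d:=\dim\bigl((\mathfrak F\cap\mathfrak D_2)/\mathfrak M\bigr)$. Then*
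$$
\#\{n\geqslant1:\ \lambda_n(\mathfrak M)<\lambda\}=d+\operatorname{ind}S(\lambda).
$$

Proof. Let $P$ be the orthogonal projection onto $\mathfrak D_2$. There is $\varepsilon>0$ such that $T_{22}^\natural(a)$ is uniformly negative for all $a>\lambda-\varepsilon$.

Take finite $k\leqslant\operatorname{ind}S(\lambda)$ and $l\leqslant d$. Since $(1-P)\mathfrak F$ is dense in $\mathfrak D_1$, the form (7) with $a=\lambda$ is negative definite on some $k$-dimensional subspace $\mathfrak V\subseteq\mathfrak F$. By continuity this remains true for some $a\in(\lambda-\varepsilon,\lambda)$. Then $\mathfrak t_a\leqslant0$ on the direct sum $\mathfrak V\dotplus(\mathfrak F\cap\mathfrak D_2)$, so $\lambda_{k+l}(\mathfrak M)<\lambda$.

Conversely, let $\lambda_n(\mathfrak M)<\lambda$. There are $a\in(\lambda-\varepsilon,\lambda)$ and a manifold $\mathfrak M\subseteq\mathfrak M'\subseteq\mathfrak F$ with $\dim\mathfrak M'/\mathfrak M=n$ on which $\mathfrak t_a\leqslant0$. The dimension $r$ of $(1-P)\mathfrak M'$ satisfies $n\leqslant d+r$. By (7) and the density of $\mathfrak M$ in $\mathfrak D_2$, the form of $S(a)$ is nonpositive on $(1-P)\mathfrak M'$. Using § 2.1.1 and (13), we get
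$$
r\leqslant\operatorname{ind}S(a)+\dim\ker S(a)\leqslant\operatorname{ind}S(a)+N[a,\lambda)=\operatorname{ind}S(\lambda).\qquad\square
$$

**2.2.** *Let $\mathfrak t$ be any Hermitian form on $\mathfrak F$, and let $\mathfrak N\subseteq\mathfrak F$ be any linear manifold whose levels are not all equal. Then the angular extension exists, and its spectrum satisfies (3).*

Proof. The hypothesis implies $\lambda_0<+\infty$, and the extension exists by § 3.1.1 and § 3.2.1. Put $\omega(\lambda):=\#\{n\geqslant1:\lambda_n<\lambda\}$. Proposition 2.1 applies to $\mathfrak N\subseteq\mathfrak F_0$ for every $\lambda>\lambda_0$. Together with (13) it gives
$$
\omega(b)=\omega(a)+N[a,b),\qquad\lambda_0<a<b.\tag{14}
$$
For $a\in(\lambda_0,\lambda_{\nu+1})$ we have $\omega(a)=\nu$. Letting $a\downarrow\lambda_0$, we obtain $\omega(b)=\nu+N(\lambda_0,b)$. So for every $b>\lambda_0$ the inequalities $\lambda_{\nu+k}<b$ and $\mu_k(\lambda_0)<b$ are equivalent. $\square$

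**3.** If the Schur complement has infinite index at every point above $\lambda_0$, all levels equal $\lambda_0$ and say nothing about eigenvalues. We recover the eigenvalues by enlarging $\mathfrak N$.

In 3.1 and 3.2, the manifold $\mathfrak F$ carries an arbitrary regular majorant, and $\zeta\in\varrho(T^\bullet)$ is real. Call a manifold $\mathfrak M\subseteq\mathfrak F$ *$\zeta$-admissible* if $\mathfrak t_\zeta\leqslant0$ on $\mathfrak M$ and, for each $\lambda>\zeta$, the form $\mathfrak t_\lambda$ is uniformly negative on a submanifold of finite codimension in $\mathfrak M$.

**3.1.** *Every $\zeta$-admissible manifold satisfies $\lambda_k(\mathfrak M)\leqslant\mu_k(\zeta)$ for all $k\geqslant1$.*

Proof. Let $\zeta<\mu<\lambda$ and $N(\zeta,\mu)\geqslant k$. It suffices to show that $\lambda_k(\mathfrak M)\leqslant\lambda$. Let $A$ be the operator part of $T^\bullet$, let $E$ be its spectral projection for $(\zeta,\mu)$, and put $\delta=\operatorname{dist}(\zeta,\sigma(A))>0$.

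For $u\in\operatorname{ran}E$ set $\hat u:=[T^\natural(\zeta)]^{-1}I^*(A-\zeta)u$. Then $I\hat u=u$, and
$$
\mathfrak t_\xi[\hat u,x]=\langle(A-\xi)u,Ix\rangle\qquad(\xi\in\mathbb R,\ x\in\mathfrak D).
$$
Given $y\in\mathfrak M$, put $v=Ey$ and $y'=y-\hat v$. Since $Iy'\perp\operatorname{ran}E$, the vector $y'$ is $\mathfrak t_\xi$-orthogonal to every $\hat u$. Hence
$$
\mathfrak t_\lambda[y']\leqslant\mathfrak t_\zeta[y']=\mathfrak t_\zeta[y]-\mathfrak t_\zeta[\hat v]\leqslant-\delta\|v\|^2,
$$
$$
\mathfrak t_\lambda[\hat u+y]\leqslant-(\lambda-\mu)\|u+v\|^2-\delta\|v\|^2\leqslant-c\|u\|^2,
$$
where $c>0$ does not depend on $u$ or $y$. Thus the function $\mathfrak q[x]:=\sup_{y\in\mathfrak M}\mathfrak t_\lambda[x+y]$ is negative on the nonzero vectors of some $k$-dimensional subspace of $\mathfrak D$.

We now move this subspace into $\mathfrak F$. Let $B$ be the compression of $-T^\natural(\lambda)$ to the closure of $\mathfrak M$. By admissibility, $B$ is nonnegative and has closed range and finite-dimensional kernel. The subspace
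$$
\mathfrak Z:=\{x\in\mathfrak D:\ T^\natural(\lambda)x\perp\ker B\}
$$
is closed and has finite codimension. Completing the square shows that $\mathfrak q$ is a bounded quadratic form on $\mathfrak Z$ and equals $+\infty$ outside $\mathfrak Z$.

Because the codimension is finite, $\mathfrak F\cap\mathfrak Z$ is dense in $\mathfrak Z$. So $\mathfrak q$ is negative definite on a $k$-dimensional subspace $\mathfrak V\subseteq\mathfrak F$. As $\mathfrak q$ vanishes on $\mathfrak M$, the sum $\mathfrak V+\mathfrak M$ is direct, and $\mathfrak t_\lambda\leqslant0$ on it. $\square$

**3.2.** *Let $\mathfrak t_\zeta$ be uniformly negative on a manifold $\mathfrak N\subseteq\mathfrak F$ with closure $\mathfrak D_2$. Suppose that the negative spectral subspace of $S(\zeta)$ is separable. Then there is a manifold $\mathfrak N\subseteq\mathfrak M\subseteq\mathfrak F$ on which $\mathfrak t_\zeta$ is uniformly negative and for which $\lambda_k(\mathfrak M)=\mu_k(\zeta)$ for all $k\geqslant1$.*

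Proof. The operator $S(\zeta)$ is invertible. Let $\mathfrak X$ and $\mathfrak Y$ be its negative and positive spectral subspaces, and let $P$ be the orthogonal projection onto $\mathfrak D_2$. Take an orthonormal basis $\{f_j\}$ of $\mathfrak X$, and choose $x_j\in\mathfrak F$ with
$$
\sum_j\|(1-P)x_j-f_j\|_{\mathfrak D}^2<\varepsilon^2 .
$$
Define an operator $V$ in $\mathfrak D_1$ by $Vf_j=(1-P)x_j$ and $V|_{\mathfrak Y}=1$. Then $\|V-1\|<\varepsilon$. For small $\varepsilon$, the subspace $V\mathfrak X$ is closed, $\mathfrak D_1=V\mathfrak X\dotplus\mathfrak Y$, and $S(\zeta)$ is uniformly negative on $V\mathfrak X$.

Put $\mathfrak L:=V\mathfrak X\oplus\mathfrak D_2$ and $\mathfrak M:=\mathfrak F\cap\mathfrak L$. By (8), the form $\mathfrak t_\zeta$ is uniformly negative on $\mathfrak L$ and nonnegative on the complementary subspace $G(\zeta)\mathfrak Y$. The manifold $\mathfrak M$ contains $\mathfrak N$ and all the $x_j$, so it is dense in $\mathfrak L$.

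Let $\tilde S$ be the Schur complement formed with $\mathfrak L$ in place of $\mathfrak D_2$. Every coset of $\mathfrak L$ meets $G(\zeta)\mathfrak Y$, so $\tilde S(\zeta)\geqslant0$ by (7). Proposition 2.1 applies to $\mathfrak M$ with $d=0$. Together with (13) it gives, for all $\lambda\geqslant\zeta$,
$$
\#\{n\geqslant1:\ \lambda_n(\mathfrak M)<\lambda\}=\operatorname{ind}\tilde S(\lambda)=N(\zeta,\lambda).\qquad\square
$$

**3.3.** *Let $\mathfrak H$ be separable, and let $(\mathfrak t,\mathfrak N)$ satisfy (C). Then the angular extension satisfies (4) for every $\zeta\in\varrho(T^\bullet)\cap(\lambda_0,+\infty)$ and every $k\geqslant1$. A single manifold attains the maximum for all $k$.*

Proof. We work in $\mathfrak F_0$ with the majorant (10). Let $\mathfrak M$ be one of the manifolds in (4), and let $\lambda>\zeta$. The norm $(-\mathfrak t_\lambda[x])^{1/2}$ is a majorant on $\mathfrak M$, and on $\mathfrak N$ it is equivalent to the norm of $\mathfrak D_2$. As in (11), the restrictions of $P$, $J$ and $\mathfrak p$ to $\mathfrak M$ are bounded in this norm.

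By (10), the form $\mathfrak t_\lambda$ is therefore uniformly negative on the submanifold of $\mathfrak M$ given by the $m$ equations $\mathfrak p[x,e_j]=0$. So $\mathfrak M$ is $\zeta$-admissible, and 3.1 gives $\lambda_k(\mathfrak M)\leqslant\mu_k(\zeta)$.

By (5) and (12), the range of $S(\zeta)-1$ lies in the separable space $\operatorname{ran}K+\operatorname{ran}J^*$. The negative spectral subspace of $S(\zeta)$ is contained in the closure of this range. Hence 3.2 applies and provides the maximizing manifold. $\square$

The next proposition removes the restriction $\zeta>\lambda_0$. It is also a converse to 2.2: in the separable case, every relation with a spectral gap that comes from a regular majorant is an angular extension.

**3.4.** *Let $\mathfrak F$ carry a regular majorant with separable completion, and let $\zeta$ be any real point of $\varrho(T^\bullet)$. Then $\mu_k(\zeta)$ is the maximum of $\lambda_k(\mathfrak M)$ over all $\zeta$-admissible manifolds. Moreover, $T^\bullet$ is the angular extension of a pair $(\mathfrak t,\mathfrak M)$ with $\lambda_0(\mathfrak M)<\zeta<\lambda_1(\mathfrak M)$.*

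Proof. The first assertion follows from 3.1 and from 3.2 with $\mathfrak N=\{0\}$. The manifold $\mathfrak M$ obtained there satisfies $\lambda_0(\mathfrak M)<\zeta<\mu_1(\zeta)=\lambda_1(\mathfrak M)$. Since $\mathfrak t_\zeta$ is uniformly negative on it, the pair $(\mathfrak t,\mathfrak M)$ has $\mathfrak F_0=\mathfrak F$, and the given majorant is adapted. It remains to use § 3.1.1 and the uniqueness in § 3.2.1. $\square$

For the angular extension of a densely defined symmetric operator in a separable space, $\mathfrak D$ is automatically separable, because $I^*$ has dense range [§ 3.3.1].

**4.** The earlier results are recovered as follows. The variational principle of [1, § 4.4.1] is formula (13) with $N_2[a,b)=0$ and $\operatorname{ind}S(a)<\infty$. Propositions 3.3 and 3.4 apply to the same matrices, in separable spaces, with no condition on the index.

Proposition 2.2 together with § 3.3.1, applied to the matrix (2), gives the extension and the min-max principle of [6]. Together with § 3.3.2, it gives (3) for any self-adjoint operator $A$ and any Hermitian form such that $\operatorname{dom}A\subseteq\mathfrak F$ and $\mathfrak t[x,y]=\langle Ax,y\rangle$ for $x\in\operatorname{dom}A$, $y\in\mathfrak F$. This includes the setting of [7], and no closability is needed.

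A triple variational principle in arbitrary gaps was proved by Langer and Strauss [12, Theorem 3.1]. It concerns a given self-adjoint operator $A$ and varies over maximal nonnegative subspaces of the whole of $\operatorname{dom}|A|^{1/2}$. The right-hand side of (4) involves only the initial data $\mathfrak t$, $\mathfrak F$ and $\mathfrak N$, and $\mathfrak F$ need not be an operator core.

## § 5. Further illustrations

**1.** Boundary conditions that couple the two components destroy the block structure (2). Consider in $L_2[0,1]\oplus L_2[0,1]$ the self-adjoint Dirac operator $Ay=(-y_2',\,y_1')$ on the domain
$$
\mathfrak F=\{y\in W_2^1[0,1]\oplus W_2^1[0,1]:\ y_2(0)=y_1(0),\ y_2(1)=-y_1(1)\}.
$$
Let $\mathfrak t$ be its form, and let $\mathfrak N=\{y\in\mathfrak F:y_1=0\}$. The orthogonal projection onto the closure of $\mathfrak N$ does not preserve $\mathfrak F$, so neither [1] nor [6] applies to this pair.

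Here $\lambda_0=0$, and integration by parts gives, for $\tau>0$,
$$
\mathfrak s[y]=\tau^{-1}\|y_1'\|^2-\tau\|y_1\|^2+|y_1(0)|^2+|y_1(1)|^2 .
$$
Since $\|y_1\|^2\leqslant2|y_1(0)|^2+2\|y_1'\|^2$, at $\tau=1/4$ this form is positive outside $\mathfrak N$. Hence $\lambda_1\geqslant1/4$. By § 4.2.2, the levels $\lambda_k$ are the positive eigenvalues $\pi(k-1/2)$ of $A$.

**2.** Now let $A$ be a self-adjoint operator, and let $\mathfrak t$ be its usual form on the Hilbert space $\mathfrak F=\operatorname{dom}|A|^{1/2}$. In this case the levels can be evaluated with no gap hypothesis.

**2.1.** *Let $\mathfrak N$ be closed in $\mathfrak F$, let $\zeta\geqslant\lambda_0$ be real, and let $E$ be the spectral projection of $A$ for $(-\infty,\zeta]$. Denote by $\nu(\zeta)$ the codimension in $E\mathfrak F$ of the $\mathfrak F$-closure of $E\mathfrak N$. Then*
$$
\#\{n\geqslant1:\ \lambda_n<\lambda\}=\nu(\zeta)+N(\zeta,\lambda)\qquad\text{for all }\lambda>\zeta .
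$$

Proof. Equality (14) holds for $A$ in all cases. If all levels equal $\lambda_0$, both of its sides are infinite. Otherwise it follows from the proof of § 4.2.2 and from § 3.3.2.

If the spectrum meets every interval $(\zeta,a)$, then by (14) both sides of the asserted formula are infinite. Otherwise choose $a>\zeta$ with $(\zeta,a]\subseteq\varrho(A)$. By (14), it suffices to show that $\omega(a)=\nu(\zeta)$.

For $c\in(\zeta,a)$, equip $\mathfrak F$ with the equivalent norm $\|x\|_c=\||A-c|^{1/2}x\|$. Then
$$
\mathfrak t_c[x]=\|(1-E)x\|_c^2-\|Ex\|_c^2 .
$$
So $E$ is bounded below on every manifold on which $\mathfrak t_c\leqslant0$. Hence $E\mathfrak N$ is closed, and $\dim\mathfrak M/\mathfrak N\leqslant\nu(\zeta)$ for every such manifold $\mathfrak M\supseteq\mathfrak N$. Equality is attained by $\mathfrak M=\mathfrak N\dotplus(E\mathfrak F\ominus E\mathfrak N)$, whose two summands are $\mathfrak t_c$-orthogonal. $\square$

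Suppose that $\mathfrak N=\Lambda\mathfrak F$, where $\Lambda$ is an orthogonal projection in $\mathfrak H$ that preserves $\mathfrak F$. Griesemer, Lewis and Siedentop [13] exclude a shift of the levels by a bound on $(1-\Lambda)E$ in the norm of $\mathfrak F$. Seelmann [14] describes situations in which this bound can be replaced by $\|(1-\Lambda)E\|<1$ or $\|\Lambda-E\|<1$ in $\mathfrak H$. In general, no smallness condition on these two norms is sufficient.

**2.2.** *For every $\varepsilon>0$ there are an invertible self-adjoint operator $A$ with compact resolvent and an orthogonal projection $\Lambda$ with the following properties. The projection $\Lambda$ preserves $\mathfrak F$, the form $\mathfrak t$ is nonpositive on $\mathfrak N=\Lambda\mathfrak F$, and $\|\Lambda-E\|\leqslant\varepsilon$, where $E$ is the negative spectral projection of $A$. Nevertheless, $\lambda_k<\mu_k(0)$ for every $k\geqslant1$.*

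Proof. Put $c=\varepsilon/2$ and $q=2(1+c^2)$. In $\ell_2$, let $V$ be the right shift, $X=1-V/2$, and $B=\operatorname{diag}(q^{2n})_{n\geqslant0}$. On $\mathfrak Q=\operatorname{dom}B^{1/2}$ use the norm $|v|=\|B^{1/2}v\|$. Then $|Vv|=q|v|$ and $|V^*v|\leqslant q^{-1}|v|$.

Let $A=c^2B\oplus(-B)$, so that $\mathfrak F=\mathfrak Q\oplus\mathfrak Q$. Let $\Lambda$ be the orthogonal projection onto $\{(cv,Xv):v\in\ell_2\}$. This subspace is the graph of $cX^{-1}$ over $\operatorname{ran}E$, whence $\|\Lambda-E\|\leqslant\|cX^{-1}\|\leqslant\varepsilon$. Explicitly,
$$
\Lambda=\begin{pmatrix}c\\X\end{pmatrix}(c^2+X^*X)^{-1}\begin{pmatrix}c&X^*\end{pmatrix},\qquad c^2+X^*X=c^2+\frac54-\frac{V+V^*}2 .
$$
Since $(q+q^{-1})/2<c^2+5/4$, the Neumann series for the inverse converges in $\mathfrak Q$ as well as in $\ell_2$. So $\Lambda$ preserves $\mathfrak F$, and $\mathfrak N=\{(cv,Xv):v\in\mathfrak Q\}$ is closed in $\mathfrak F$.

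From $|Xv|\geqslant(q/2-1)|v|=c^2|v|$ we obtain
$$
\mathfrak t[(cv,Xv)]=c^4|v|^2-|Xv|^2\leqslant0 .
$$
The bounded functionals on $\mathfrak Q$ that vanish on $X\mathfrak Q$ are exactly the multiples of $u\mapsto\sum_n2^nu_n$, which is bounded because $q>2$. Hence $\nu(0)=1$. By 2.1, $\lambda_1\leqslant0$ and $\lambda_{k+1}=\mu_k(0)=c^2q^{2k-2}$ for all $k\geqslant1$. These eigenvalues are positive and strictly increasing, so $\lambda_k<\mu_k(0)$ for every $k$. $\square$
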